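\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\po}{\mathfrak{po}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Uh}{\mathfrak{U}_{\hbar}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

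\begin{document}
\setlength{\parskip}{0.6em}

\begin{center}
\Large{\textbf{Quantized enveloping superalgebras of type $H$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct quantum groups for the Hamiltonian Lie superalgebras of Cartan type and for the Poisson superalgebras. They are Hopf superalgebras over $\C[\hbar]$, defined by closed formulas that come from a set-theoretic solution of the Yang--Baxter equation on a purely odd superspace. We prove PBW theorems and construct universal $R$-matrices, which settles the Poisson case of a problem of Leites and Shapovalov. We also prove a Drinfeld--Kohno theorem for $H(2m)$. Together with the known basic classical case, this gives an explicit quantum group for every simple finite-dimensional complex Lie superalgebra with an even non-degenerate invariant form.
\end{abstract}

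\section*{Introduction}

Quantum groups are known for all the classical families in V.~Kac's list of simple Lie superalgebras \cite{K}. The basic ones have a Cartan matrix, and the Drinfeld--Jimbo construction was extended to them in \cite{KT,Ya}. The two strange families, which have no even invariant form, occur in Manin supertriples inside $\mathfrak{gl}_{n|n}$. This was used by G.~Olshanski \cite{Ol} for type $Q$ and by S.~Ahmed, D.~Grantcharov and N.~Guay \cite{AGG} for type $P$.

One more family in the list carries an invariant form: the Hamiltonian superalgebras $H(N)$, which are of Cartan type. The superalgebras $H(2m)$, $m\ge3$, are the only simple ones that have an even non-degenerate invariant form but no Cartan matrix. Their even part is not reductive. D.~Leites and A.~Shapovalov \cite{LeSh} showed that the Poisson superalgebra $\po(2m-1)$ lies in a Manin supertriple inside $\po(2m)$. They listed this triple next to those of types $Q$ and $P$, and posed the problem of finding the universal $R$-matrices explicitly.

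In this paper we quantize type $H$. We define Hopf superalgebras $\Uh\g$ for $\g=H(2m),\po(2m)$ and $\Uh\fa$ for $\fa=\widetilde H(2m-1),\po(2m-1)$, for all $m\ge 3$. They are finitely generated over $\C[\hbar]$, so $\hbar$ can be given any complex value. We construct the universal $R$-matrices of both Manin supertriples. For $H(2m)$, we show that the result is twist equivalent to Drinfeld's Knizhnik--Zamolodchikov quasi-Hopf superalgebra, and that every finite-dimensional simple module deforms to a simple module with a polynomial $R$-matrix.

The idea is to replace the set of vertices of a Dynkin diagram by the odd superspace $M=\C^{0|2m-2}$. The delta function $\delta_x$ of a point $x$ of $M$ is an ordinary polynomial, so it has a Hamiltonian flow $\kappa_x=\exp(\hbar\delta_x)$. The map $(x,y)\mapsto(\kappa_xy,x)$ satisfies the braid relation and takes over the role of the matrix $(q^{a_{ij}})$. The generators $E(x),F(x),K(x)$ are indexed by points of $M$, and the Serre relations are replaced by one quadratic relation for each of $E$ and $F$.

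The existence of some quantization over $\C[[\hbar]]$ is known from the work of P.~Etingof and D.~Kazhdan \cite{EK} and its super version by N.~Geer \cite{Ge}. That construction passes through an associator and gives no closed formulas. The explicit quantizations of Cartan type algebras known to us, such as \cite{HW}, are twists of the enveloping algebra and hence triangular. We use several standard techniques: racks and their Nichols algebras \cite{AG}, double bosonization \cite{Maj}, cleft objects \cite{DT,Mas}, and, in the last section, the reduction to one half of the double as in \cite{Ge}. Other Yang--Baxter maps in Grassmann variables appear in \cite{GKM}.

We do not solve the whole problem of \cite{LeSh}. Their exceptional triple in $\po(6)$ and their infinite-dimensional triples are not treated. Also, our $R$-matrices are expressed through dual bases for an explicit pairing, and we do not know a product formula for them.

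Sections \ref{s:lie} and \ref{s:bi} describe the classical objects. The Yang--Baxter map is studied in Section \ref{s:yb}, and the quantized enveloping superalgebras are defined in Section \ref{s:def}. Section \ref{s:lim} contains the PBW theorem (Theorem \ref{pbw}) and the classical limit (Theorem \ref{limit}). The $R$-matrices are given by Theorems \ref{double} and \ref{twist}, and the Drinfeld--Kohno theorem is Theorem \ref{DK}.

\section{The Lie superalgebras of type $H$}\label{s:lie}

The Lie superalgebra $\po(N)$ is the Grassmann algebra on $N$ generators, with the Poisson bracket defined by a non-degenerate symmetric form on their span. It is graded by giving degree $j-2$ to monomials of length $j$. One sets $\widetilde H(N)=\po(N)/\C$. The ideal $H(N)$ of classes with zero Berezin integral is simple for $N\ge4$, and $H(4)\cong\mathfrak{psl}_{2|2}$.

Fix an even integer $n\ge4$. Let $A=\Lambda(\theta_1,\dots,\theta_n)$, with $\{\theta_i,a\}=\partial_ia$. Put $\Theta=\theta_1\cdots\theta_n$ and let $\tau(a)$ be the coefficient of $\Theta$ in $a$. Then $\tau(\{a,b\})=0$. Let $\fz$ be either $0$ or $\C1$, and set
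$$\fk=A/\fz,\qquad \fk'=(\ker\tau)/\fz,\qquad \fz^\perp=\{a\in A\mid\tau(a\fz)=0\}.$$
Adjoin odd variables $\xi,\eta$ which Poisson commute with $A$ and satisfy $\{\xi,\eta\}=1$, $\{\xi,\xi\}=\{\eta,\eta\}=0$.

\begin{definition}
We set $\g=\fk\oplus\xi A\oplus\eta A\oplus\xi\eta\,\fz^\perp$ and $\fa=\fk\oplus(\xi+\eta)A\subset\g$.
\end{definition}

Thus $(\g,\fa)$ is $(\po(n+2),\po(n+1))$ if $\fz=0$, and $(H(n+2),\widetilde H(n+1))$ if $\fz=\C1$. The coefficient of $\xi\eta\Theta$ in $uu'$ defines an even non-degenerate invariant form $(u,u')$ on $\g$. It identifies $\xi\eta\,\fz^\perp$ with $\fk^*$.

Let $M=\operatorname{Spec}A$. The letters $x,y,z$ denote points of $M$ with values in an arbitrary supercommutative $\C[\hbar]$-algebra. A \emph{current} in a superspace $W$ is an element of $A^{\ot m}\ot W$, viewed as a function of $m$ points. An identity between currents is an identity between all their coefficients. The currents named $e,f,p,E,F,\Psi,\psi$ below are odd. All other letters stand for even elements after extension of scalars, and the Koszul rule supplies the signs for odd ones.

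Set
$$\delta_x=(\theta_1-x_1)\cdots(\theta_n-x_n),\qquad \delta(x,y)=\Theta(y-x)=\tau(\delta_x\delta_y).$$
The coefficients of $\delta_x$ form a basis of $A$. The function $\delta(x,y)$ is even and symmetric, and for any $a\in A$ and any current $\Phi$,
\begin{equation}\label{delta}
a\,\delta_x=a(x)\,\delta_x,\qquad \delta(x,y)\Phi(x)=\delta(x,y)\Phi(y).
\end{equation}
Put $e(x)=\xi\delta_x$, $f(x)=\eta\delta_x$ and $p(x)=e(x)+f(x)$. The subspaces $\xi A,\eta A,\fk^*$ of $\g$ are abelian, and $\fk$ acts on each of them through its action on $A$. The other brackets are
\begin{equation}\label{br}
\begin{gathered}
\{\xi\eta a,e(x)\}=a(x)e(x),\qquad \{\xi\eta a,f(x)\}=-a(x)f(x),\\
\{e(x),f(y)\}=\delta(x,y)\delta_x+\xi\eta\{\delta_x,\delta_y\}.
\end{gathered}
\end{equation}
In particular $\{p(x),p(y)\}=2\delta(x,y)\delta_x$.

\section{Lie bisuperalgebra structures}\label{s:bi}

Let $\fb_+=\fk\oplus\xi A$ and $\fb_-=\fk^*\oplus\eta A$. The subalgebras $\fb_+$, $\fb_-$ and $\fa$ are isotropic, and $\g=\fb_+\oplus\fb_-=\fa\oplus\fb_-$. So $(\g,\fb_+,\fb_-)$ and $(\g,\fa,\fb_-)$ are Manin supertriples. For $\fz=0$, the second is the triple of \cite[\S2.3]{LeSh}. Their canonical elements
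$$\mathsf r\in\fb_-\ot\fb_+,\qquad \mathsf r'\in\fb_-\ot\fa$$
solve the classical Yang--Baxter equation, and $\Omega=\mathsf r+\mathsf r_{21}$ is the Casimir tensor of $\g$.

We give $\g$ the cobracket $\partial u=[u\ot1+1\ot u,\mathsf r]$, and $\fa$ the cobracket defined in the same way by $\mathsf r'$. Then $\fb_\pm$ are sub-bisuperalgebras of $\g$, and
\begin{equation}\label{dual}
(\partial u,Y_1\ot Y_2)=-(u,\{Y_1,Y_2\}),\qquad(\partial Y,u_1\ot u_2)=(Y,\{u_1,u_2\})
\end{equation}
for $u,u_i\in\fb_+$ and $Y,Y_i\in\fb_-$. The first formula also describes the cobracket of $\fa$.

\begin{proposition}\label{cobr}
Both cobrackets vanish on $\fk$, and
$$\partial e(x)=\delta_x\ot e(x)-e(x)\ot\delta_x\ \text{ in }\g,\qquad \partial p(x)=\delta_x\ot p(x)-p(x)\ot\delta_x\ \text{ in }\fa.$$
On $\fk^*$, the map $\partial$ is the transpose of the bracket of $\fk$. Finally, $\partial f(x)=T-T_{21}$, where the current $T$ in $\eta A\ot\fk^*$ corresponds to the map $b\mapsto\{b,f(x)\}$.
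\end{proposition}

\begin{proof}
We apply \eqref{dual}. The subspace $\{\fb_-,\fb_-\}\subset\eta A$ is orthogonal to $\fk$. For $Y_1=\xi\eta a$ and $Y_2\in\eta A$,
$$-(e(x),\{Y_1,Y_2\})=(\{Y_1,e(x)\},Y_2)=(\delta_x,Y_1)\,(e(x),Y_2).$$
This gives $\partial$ on $\fb_+$. The projection $\fa\to\fb_+$ along $\fb_-$ preserves the pairing with $\fb_-$, so it preserves $\partial$. The formulas on $\fb_-$ follow because $\xi A$ is an abelian ideal of $\fb_+$ and $(Y,\{u,b\})=(\{b,Y\},u)$.
\end{proof}

\section{A solution of the quantum Yang--Baxter equation}\label{s:yb}

Let $G$ be the connected affine algebraic supergroup with Lie superalgebra $\fk$ whose even subgroup is $SO_n$ extended by a unipotent group. It acts on $A$ by Poisson automorphisms preserving $\tau$, and on $M$ by $(ga)(gx)=a(x)$. Hence $g\delta_x=\delta_{gx}$ and $\delta(gx,gy)=\delta(x,y)$.

Consider the operator $X=\{\Theta,\cdot\}$ on $A$. It maps $\Lambda^1$ to $\Lambda^{n-1}$ and kills every other $\Lambda^j$. For $j\ge3$ this holds by degree, and for $j=2$ it follows from $\tau X=0$. Since $n\ge4$, we have $X^2=0$.

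Put $\ell_x=-\sum_ix_i\theta_i$, so that $e^{\ell_x}\in G$ acts on $M$ as the translation by $x$. Define
$$\kappa_x=\exp(\hbar\delta_x)=e^{\ell_x}\exp(\hbar\Theta)e^{-\ell_x}.$$
This point of $G$ depends polynomially on $\hbar$, because $\Theta$ is tangent to a unipotent subgroup. We have
\begin{equation}\label{kappa}
g\kappa_xg^{-1}=\kappa_{gx},\qquad\kappa_xy=y+\hbar\,v(y-x),\qquad\text{where }v=(\partial_1\Theta,\dots,\partial_n\Theta).
\end{equation}

\begin{definition}
Define $c,\sigma:M^2\to M^2$ by
$$c(x,y)=(\kappa_xy,\,x),\qquad\sigma(x,y)=\Big(y+\tfrac\hbar2v(y-x),\ x+\tfrac\hbar2v(y-x)\Big).$$
We write $c^*,\sigma^*$ for their actions on currents by pull-back, and set $\Sigma=1+\sigma^*$.
\end{definition}

The map $c$ is invertible, with $c^{-1}(x,y)=(y,\kappa_y^{-1}x)$.

\begin{theorem}\label{YB}
The map $c$ commutes with $G$ and satisfies $c_{12}c_{23}c_{12}=c_{23}c_{12}c_{23}$. Moreover,
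\begin{equation}\label{Sigma}
\Sigma=\tfrac12(1+c^*)^2,\qquad \Sigma c^*=c^*\Sigma=\Sigma.
\end{equation}
\end{theorem}

\begin{proof}
Equivariance follows from \eqref{kappa}. The two sides of the braid relation send $(x,y,z)$ to $(\kappa_{\kappa_xy}\kappa_xz,\kappa_xy,x)$ and $(\kappa_x\kappa_yz,\kappa_xy,x)$, and these agree by \eqref{kappa}.

Use the coordinates $u=y-x$ and $w=x+y+\frac\hbar2v(u)$ on $M^2$. We have $v(-u)=-v(u)$, and $v(\kappa_0u)=v(u)$ because $X$ kills $\Lambda^{n-1}$. Therefore
$$\sigma(w,u)=(w,-u),\qquad c(w,u)=(w,-\kappa_0u).$$
So $c^*=(1-\hbar X)\sigma^*$, where $X$ acts in the variable $u$. It follows that $c^*=1$ on functions of even degree in $u$, and $c^*=-1+\hbar X$ on those of odd degree. The operator $X$ preserves the latter space and $X^2=0$, which gives \eqref{Sigma}.
\end{proof}

We will use three consequences of \eqref{Sigma}.
\begin{itemize}
\item[(S1)] $\Sigma$ commutes with $G$.
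\item[(S2)] $\Sigma$ annihilates $\Phi-c^*\Phi$ and $\Phi-(c^{-1})^*\Phi$ for every current $\Phi$.
\item[(S3)] A $c$-invariant current is $\sigma$-invariant, so it can be taken out of $\Sigma$ as a left or right factor. This applies to $\delta(x,y)$ and to any function of $\kappa_x\kappa_y$.
\end{itemize}

\section{Quantized enveloping superalgebras}\label{s:def}

From now on, tensor products are taken over $\C[\hbar]$. We first deform $\U\fk$ and $\U\fk^*$.

Let $K=e^{\hbar\Theta}$ and $k=(K-1)/\hbar$. Let $\cK$ be the $\C[\hbar]$-subalgebra of $\U\fk[[\hbar]]$ generated by $\fk'$, $k$ and $K^{-1}$. Since $[k,b]=\{\Theta,b\}K$ for $b\in\fk'$, we have
$$\cK=\U\fk'\ot_\C\C[\hbar,k,(1+\hbar k)^{-1}].$$
So $\cK$ is a torsion-free cocommutative Hopf superalgebra with $\cK/\hbar\cK=\U\fk$. It contains the coefficients of the group-like current
$$K(x)=e^{\hbar\delta_x}=e^{\ell_x}Ke^{-\ell_x}$$
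and of $(K(x)-1)/\hbar$. The product $K(x)K(y)$ is $c$-invariant. The algebra $\cK$ acts on every rational $G$-module over $\C[\hbar]$, with $K(x)$ acting as $\kappa_x$.

Let $\fm\subset\C[G]$ be the ideal of the identity, and let $\cO\subset\C[G][\hbar^{\pm1}]$ be the $\C[\hbar]$-subalgebra generated by $\hbar^{-1}\fm$. This Rees algebra is a torsion-free Hopf superalgebra with $\cO/\hbar\cO=S(\fk^*)$. The class of $\varphi/\hbar$, for $\varphi\in\fm$, is the differential $d\varphi\in\fk^*$. We write elements of $\cO$ as functions $\varphi(g)$ of a generic point $g$ of $G$. Since $\kappa_x\equiv1$ modulo $\hbar$, left and right translations by $\kappa_x^{\pm1}$ preserve $\cO$. So does the action $(h\cdot\varphi)(g)=\varphi(h^{-1}gh)$ of $G$.

Let $\U^0=\cO\#\cK$ be the smash product, with the tensor product coalgebra structure. In $\U^0$ we have $\varphi(g)K(x)=K(x)\varphi(\kappa_xg\kappa_x^{-1})$. The current
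$$\beta(x,y)=\frac{\delta(x,y)K(x)-\delta(x,gy)}{\hbar}=\delta(x,y)\frac{K(x)-1}\hbar+\frac{\delta(x,y)-\delta(x,gy)}\hbar$$
has coefficients in $\U^0$.

Let $V$ be the superspace with basis the $2^n$ coefficients of an odd current $E(x)$. The supergroup $G$ acts on it by $h\cdot E(x)=E(hx)$. We take further copies of $V$, with currents $F$, $\Psi$ and $\psi$. For each of these currents $Z$, set
$$\rho_Z(x,y)=\Sigma\big(Z(x)Z(y)\big)=Z(x)Z(y)+Z\big(y+\tfrac\hbar2v(y-x)\big)\,Z\big(x+\tfrac\hbar2v(y-x)\big).$$
The \emph{covariance relations} for $Z$ are $hZ(x)=\sum(h_{(1)}\cdot Z(x))h_{(2)}$ for $h\in\cK$. They include $K(x)Z(y)=Z(\kappa_xy)K(x)$.

\begin{definition}
The superalgebra $\Uh\g$ is generated over $\U^0$ by the coefficients of $E(x)$ and $F(x)$, subject to the covariance relations and to
\begin{gather}
\varphi(g)E(x)=E(x)\varphi(\kappa_xg),\qquad\varphi(g)F(x)=F(x)\varphi(g\kappa_x^{-1})\qquad(\varphi\in\cO),\label{R1}\\
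E(x)F(y)+F(y)E(x)=\beta(x,y),\label{R2}\\
\rho_E(x,y)=0,\qquad\rho_F(x,y)=0.\label{R3}
\end{gather}
\end{definition}

\begin{definition}
The superalgebra $\Uh\fa$ is generated over $\cK$ by the coefficients of $\Psi(x)$, subject to the covariance relations and to
\begin{equation}\label{R4}
\rho_\Psi(x,y)=\delta(x,y)\,\frac{K(x)K(y)-1}{\hbar}.
\end{equation}
\end{definition}

The grading of $\fk$ induces one on $\C[G]$. All the relations are homogeneous if we give degree $1$ to the coordinates of points, degree $n-1$ to the currents $E,F,\Psi$, and
$$\deg\hbar=2-n<0.$$
The number of letters $E,F,\Psi,\psi$ in a monomial will be called its \emph{length}. In the next statement, subscripts indicate tensor factors.

\begin{proposition}\label{bialg}
The coproducts of $\U^0$ and $\cK$ extend to bialgebra structures on $\Uh\g$ and $\Uh\fa$. The counit kills $E,F,\Psi$, and
\begin{gather*}
\Delta E(x)=E_1(x)+K_1(x)E_2(x),\qquad\Delta F(x)=F_1(g_2x)+F_2(x),\\
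\Delta\Psi(x)=\Psi_1(x)+K_1(x)\Psi_2(x).
\end{gather*}
\end{proposition}

\begin{proof}
Coassociativity and the counit axiom are clear on generators, so we check that $\Delta$ preserves the relations. The covariance relations are preserved because $\cK$ is cocommutative and the three currents above are $G$-equivariant. For \eqref{R1}, use $\Delta\varphi=\varphi(g_1g_2)$ and
$$(\kappa_xg_1\kappa_x^{-1})(\kappa_xg_2)=\kappa_xg_1g_2,\qquad g_1\kappa_{g_2x}^{-1}g_2=g_1g_2\kappa_x^{-1}.$$

For \eqref{R2}, note that $E_1(x)$ anticommutes with $F_2(y)$, and that
$$F_1(g_2y)K_1(x)E_2(x)=-E_2(x)F_1(\kappa_xg_2y)K_1(x)=-K_1(x)E_2(x)F_1(g_2y).$$
The two remaining anticommutators add up to
$$\frac{\delta(x,g_2y)K_1(x)-\delta(x,g_1g_2y)}{\hbar}+K_1(x)\frac{\delta(x,y)K_2(x)-\delta(x,g_2y)}{\hbar}=\Delta\beta(x,y).$$

The mixed terms in $\Delta E(x)\Delta E(y)$ and in $\Delta F(x)\Delta F(y)$ are, respectively,
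$$(1-c^*)\big(E_1(x)K_1(y)E_2(y)\big),\qquad\big(1-(c^{-1})^*\big)\big(F_2(x)F_1(g_2y)\big).$$
By (S1)--(S3), and without using \eqref{R3}, we obtain
\begin{equation}\label{prim}
\Delta\rho_E=\rho_E\ot1+K(x)K(y)\ot\rho_E,\qquad\Delta\rho_F=\rho_{F_1}(g_2x,g_2y)+1\ot\rho_F.
\end{equation}
So \eqref{R3} is preserved. The first formula also holds with $\rho_E$ replaced by either side of \eqref{R4}, so \eqref{R4} is preserved.
\end{proof}

\section{Limit when $\hbar\mapsto0$ and quantization}\label{s:lim}

Let $\cB=T(V)[\hbar]/(\rho_E)$. By (S1) and \eqref{prim}, $\cT=T(V)[\hbar]\#\cK$ and its quotient $\cH=\cB\#\cK$ are bialgebras graded by length. Their component of length zero is a Hopf superalgebra, so they are Hopf superalgebras too. Fix a total order on the basis of $V$. A \emph{reduced monomial} is a weakly increasing product of basis elements in which no odd element is repeated.

\begin{lemma}\label{B}
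The reduced monomials form a $\C[\hbar]$-basis of $\cB$. Over $\C(\hbar)$, the algebra $\cB$ is Koszul.
\end{lemma}

\begin{proof}
We have $\cB/\hbar\cB=S(V)$, the supersymmetric algebra. The component $\cB_m$ of length $m$ is a finitely generated graded $\C[\hbar]$-module, and $\deg\hbar\ne0$. By the graded Nakayama lemma, it is spanned by reduced monomials.

The iterated coproduct followed by the counit of $\cK$ gives a map $\cB_m\to\cH_1^{\ot m}\to V^{\ot m}[\hbar]$. Modulo $\hbar$ it is the symmetrization map $S^m(V)\to V^{\ot m}$, which is injective. Hence the images of the reduced monomials are linearly independent.

In each length, the bar complex of $\cB$ is now a finite complex of free $\C[\hbar]$-modules of finite rank. Since $S(V)$ is Koszul, the last assertion follows by semicontinuity.
\end{proof}

For $\Uh\fa$ we need a deformed Clifford algebra. Let $t$ be a new variable, of length $2$, and set
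$$\mathit{Cl}=T(V)[\hbar,t]\big/\big(\rho_\psi(x,y)-t\,\delta(x,y)\big),\qquad C=\mathit{Cl}\#\cK.$$

\begin{lemma}\label{Cl}
The reduced monomials form a $\C[\hbar,t]$-basis of $\mathit{Cl}$.
\end{lemma}

\begin{proof}
They span, by Lemma \ref{B} and induction on length. We prove independence over the field $\C(\hbar,t)$, using the following theorem of \cite{BG}. Suppose that $T(V)/(\mathcal R)$ is Koszul, and that a linear form $\mu$ on $\mathcal R$ satisfies $\mu\ot\id=\id\ot\mu$ on $(\mathcal R\ot V)\cap(V\ot\mathcal R)$. Then the algebra with relations $s=\mu(s)$, $s\in\mathcal R$, has associated graded algebra $T(V)/(\mathcal R)$.

In our case, $\mu$ is the restriction of the even form $\psi(x)\psi(y)\mapsto\frac t2\delta(x,y)$ on $V^{\ot2}$. Every element of $V^{\ot3}$ equals $\lambda(\psi(x)\psi(y)\psi(z))$ for a unique linear form $\lambda$ on $A^{\ot3}$. If the element lies in the intersection, then $\lambda$ factors through both $\Sigma_{12}$ and $\Sigma_{23}$. By \eqref{Sigma}, it is then invariant under $c_{12}$ and $c_{23}$. We have to show that
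$$\lambda\big(\delta(x,y)\psi(z)\big)=\lambda\big(\psi(x)\delta(y,z)\big).$$
This holds because $c_{23}c_{12}(x,y,z)=(\kappa_xy,\kappa_xz,x)$ pulls the first current back to the second.
\end{proof}

\begin{theorem}\label{pbw}
Let $\cB_E,\cB_F$ be two copies of $\cB$. Multiplication $\cB_E\ot\cB_F\ot\U^0\to\Uh\g$ is bijective. The reduced monomials in $\Psi$ form a basis of $\Uh\fa$ as a right $\cK$-module.
\end{theorem}

\begin{proof}
Let $\widetilde\U$ be defined like $\Uh\g$, but without \eqref{R3}. The covariance relations and \eqref{R1} make $P=V_E\ot_\C\U^0$ and $Q=V_F\ot_\C\U^0$ into $\U^0$-bimodules. Consider the right $\U^0$-linear map
$$Q\ot_{\U^0}P\to(P\ot_{\U^0}Q)\oplus\U^0,\qquad F(y)E(x)\mapsto-E(x)F(y)+\beta(x,y).$$
It is left $\cK$-linear by equivariance. It is left $\cO$-linear because
$$\varphi(g)\beta(x,y)=\beta(x,y)\varphi(\kappa_xg\kappa_y^{-1}).$$
Indeed, by \eqref{delta} we may put $x=y$ in the first term of $\beta$, and $x=gy$ in the second. Two occurrences of $QP$ in a word never overlap, so the reductions given by this map commute with one another. Hence $\widetilde\U=T(V_E)\ot_\C T(V_F)\ot_\C\U^0$. In particular, $\widetilde\U$ is torsion-free.

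Applying \eqref{R2} twice and then moving $\U^0$ to the right, we find in $\widetilde\U$ that
\begin{align*}
\hbar\,[F(z),E(x)E(y)]&=(c^*-1)\big(\delta(y,z)E(x)K(y)\big)+\big(1-(c^{-1})^*\big)\big(E(x)\delta(y,gz)\big),\\
\hbar\,[E(z),F(x)F(y)]&=(c^*-1)\big(\delta(y,z)F(x)K(y)\big)+\big(1-(c^{-1})^*\big)\big(F(x)\delta(z,gy)\big),
\end{align*}
where $c$ acts on $(x,y)$. By (S2), $F$ commutes with $\rho_E$ and $E$ commutes with $\rho_F$. By (S3),
$$\varphi(g)\rho_E=\rho_E\,\varphi(\kappa_x\kappa_yg),\qquad\varphi(g)\rho_F=\rho_F\,\varphi\big(g(\kappa_x\kappa_y)^{-1}\big).$$
By (S1), the coefficients of $\rho_E$ and of $\rho_F$ span $G$-stable submodules. Let $I_E,I_F$ be the ideals they generate in the two tensor algebras. These facts show that $\big(I_E\,T(V_F)+T(V_E)\,I_F\big)\U^0$ is a two-sided ideal of $\widetilde\U$. This proves the first assertion.

By Lemma \ref{B} and induction on length, the reduced monomials span $\Uh\fa$ over $\cK$. To prove independence, work over $\C(\hbar)$ and put $t=-1/\hbar$. Regard both $\Uh\fa$ and $C$ as quotients of $\cT$. Let $\pi:\cT\to C$ be the projection and $S$ the antipode of $\cT$, and consider the homomorphism
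$$\chi:\cT\to C\ot C^{\rm op},\qquad\chi(u)=\sum\pi(u_{(1)})\ot\pi(Su_{(2)}).$$
By \eqref{prim}, $S\rho_E=-(K(x)K(y))^{-1}\rho_E$, and so
$$\chi(\rho_E)=t\,\delta(x,y)\big(1-\chi(K(x)K(y))\big).$$
This is \eqref{R4}, so $\chi$ factors through $\Uh\fa$.

Filter $C\ot C^{\rm op}$ by the length of the first factor. For a reduced monomial $\Psi_\alpha$ and $h\in\cK$, the leading term of $\chi(\Psi_\alpha h)$ is $(\psi_\alpha\ot1)\chi(h)$. As $\chi$ is injective on $\cK$, Lemma \ref{Cl} gives the independence.
\end{proof}

\begin{theorem}\label{limit}
$\Uh\g$ and $\Uh\fa$ are Hopf superalgebras, flat over $\C[\hbar]$. Their reductions modulo $\hbar$ are $\U\g$ and $\U\fa$, and $\hbar^{-1}(\Delta-\Delta^{\rm op})$ reduces to the cobrackets of Section \ref{s:bi}.
\end{theorem}

\begin{proof}
Flatness follows from Theorem \ref{pbw}. Length defines a coalgebra filtration whose first term, $\U^0$ or $\cK$, is a Hopf superalgebra and a direct summand. Extend its antipode to a linear map $\phi$. Then $\varepsilon-\phi*\id$ and $\varepsilon-\id*\phi$ vanish on the first term, so they are locally nilpotent for convolution. Hence $\id$ is convolution invertible, and an antipode exists.

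Send $E,F,\Psi$ to $e,f,p$. For $\varphi\in\fm$ with $d\varphi=\xi\eta a$, the current $(\varphi(\kappa_xg)-\varphi(g))/\hbar$ reduces to $d\varphi(\delta_x)=a(x)$. Similarly, $(\varphi(g\kappa_x^{-1})-\varphi(g))/\hbar$ reduces to $-a(x)$. So \eqref{R1} reduces to the first line of \eqref{br}.

The function $\delta(x,gy)=\tau(\delta_x\cdot g\delta_y)$ has differential $b\mapsto-\tau(\{\delta_x,\delta_y\}b)$. So \eqref{R2} reduces to the second line of \eqref{br}. Relations \eqref{R3} and \eqref{R4} reduce to $\{e(x),e(y)\}=\{f(x),f(y)\}=0$ and $\{p(x),p(y)\}=2\delta(x,y)\delta_x$. Together with covariance, these are defining relations of $\U\g$ and $\U\fa$.

Finally, expand $\varphi(g_1g_2)/\hbar$ and the coproducts of Proposition \ref{bialg} to first order in $\hbar$. After antisymmetrization, these give the formulas of Proposition \ref{cobr}.
\end{proof}

\begin{remark}
Because $\deg\hbar\neq0$, the specializations at all non-zero values of $\hbar$ are isomorphic. In contrast with types $P$ and $Q$, there is no analogue of a root of unity.
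\end{remark}

\section{Universal $R$-matrices}\label{s:R}

A hat denotes $\hbar$-adic completion. Thus $\widehat\cH$ is a quantization of $\fb_+$. We recall its quantum double \cite{Dr,Ge}.

Let $\cH^*$ be the $\C[[\hbar]]$-dual of $\widehat\cH$, with the conventions
$$\langle ab,u\rangle=\sum\langle b,u_{(1)}\rangle\langle a,u_{(2)}\rangle,\qquad\langle a,uu'\rangle=\sum\langle a_{(1)},u\rangle\langle a_{(2)},u'\rangle.$$
Let $I$ be its maximal ideal, and let $\cH^\vee$ be the completion of $\sum_j\hbar^{-j}I^j$. The double is the completed tensor product of its Hopf subalgebras $\widehat\cH$ and $\cH^\vee$, with the cross relations
\begin{equation}\label{cross}
\sum a_{(1)}u_{(1)}\langle a_{(2)},u_{(2)}\rangle=\sum\langle a_{(1)},u_{(1)}\rangle u_{(2)}a_{(2)}.
\end{equation}
It is quasitriangular, and its $R$-matrix $R\in\cH^\vee\widehat\ot\widehat\cH$ is the canonical element of the pairing. The $R$-matrix used in \cite{Ge} is $R_{21}^{-1}$.

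Define functionals on $\cH$ as follows. A function $\varphi\in\C[G]$ pairs with $\cH_0\subset\U\fk[[\hbar]]$ in the usual way, and kills $\cH_m$ for $m>0$. The current $F(y)$ kills $\cH_m$ for $m\ne1$, and
$$\langle F(y),hE(x)\rangle=-\hbar^{-1}\varepsilon(h)\,\delta(x,y)\qquad(h\in\cK).$$
For a permutation $w$ of $m$ letters, let $\bar c_w$ be the automorphism of $M^m$ obtained from a reduced word for $w$ by replacing each $(i\ \,i+1)$ with $c_{i,i+1}^{-1}$.

\begin{theorem}\label{double}
These functionals identify $\widehat{\Uh\g}$ with the double of $\widehat\cH$. The resulting pairing of $\cB_F$ with $\cB_E$ is
\begin{equation}\label{gram}
\langle F(y_1)\cdots F(y_m),E(x_1)\cdots E(x_m)\rangle=\frac{(-1)^{m(m+1)/2}}{\hbar^m}\sum_{w}\operatorname{sgn}(w)\,\bar c_w^{\,*}\prod_{i=1}^m\delta(x_i,y_i),
\end{equation}
where $\bar c_w$ acts on $(x_1,\dots,x_m)$. It is non-degenerate, and its canonical element $\mathsf Q_m$ lies in $\hbar^m\cB_{F,m}\ot\cB_{E,m}$. The universal $R$-matrix is
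$$R=\exp(\log g)\,\sum_{m\ge0}\mathsf Q_m=1+\hbar\,\mathsf r+O(\hbar^2).$$
Here $\log g\in\hbar\,\widehat\cO\ot_\C\fk$ is the logarithm of the generic point of $G$.
\end{theorem}

\begin{proof}
Identities between functionals on $\U\fk$ can be tested on group-like elements $h$, that is, on points of the formal group of $G$. From $E(x)h=hE(h^{-1}x)$ we see that the functional $F(y)$ has coproduct $F_1(g_2y)+F_2(y)$. From $\Delta(hE(x))=hE(x)\ot h+hK(x)\ot hE(x)$ we get
$$\langle\varphi F(y),hE(x)\rangle=-\hbar^{-1}\delta(x,y)\varphi(h),\qquad\langle F(y)\varphi,hE(x)\rangle=-\hbar^{-1}\delta(x,y)\varphi(h\kappa_x).$$
This gives the second relation in \eqref{R1}. The functional $\rho_F$ is supported on $\cH_2=\cH_1\cH_1$, where it vanishes by \eqref{prim}.

Next write \eqref{cross} for the pairs $(\varphi,h)$, $(\varphi,E(x))$, $(F(y),h)$ and $(F(y),E(x))$. We obtain
\begin{gather*}
\varphi(gh)h=h\varphi(hg),\qquad\varphi(g)E(x)=E(x)\varphi(\kappa_xg),\qquad F(hy)h=hF(y),\\
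F(y)E(x)+E(x)F(y)=\langle F(gy),E(x)\rangle-K(x)\langle F(y),E(x)\rangle=\beta(x,y).
\end{gather*}
These are the remaining relations of $\Uh\g$. Since $\hbar^{-1}\fm$ and the coefficients of $F$ map into $\hbar^{-1}I$, we get a Hopf homomorphism from $\widehat{\Uh\g}$ to the double. Modulo $\hbar$ it is the identity on $\fb_+$, and on $\fb_-$ it is the isomorphism with $\fb_+^*$ given by the invariant form. Both algebras are topologically free, so the map is an isomorphism.

The component of $\Delta(E(x_1)\cdots E(x_m))$ of length $(m-1,1)$ is
$$\sum_j(-1)^{m-j}K(x_j)E(\kappa_{x_j}^{-1}x_1)\cdots E(\kappa_{x_j}^{-1}x_{j-1})E(x_{j+1})\cdots E(x_m)\ot E(x_j).$$
The map $c_{12}^{-1}\cdots c_{j-1,j}^{-1}$ sends $(x_1,\dots,x_m)$ to
$$(x_j,\kappa_{x_j}^{-1}x_1,\dots,\kappa_{x_j}^{-1}x_{j-1},x_{j+1},\dots,x_m).$$
So \eqref{gram} follows by induction on $m$.

After multiplication by $\hbar^m$, the pairing \eqref{gram} is polynomial in $\hbar$, homogeneous, and non-degenerate at $\hbar=0$. Its Gram determinant is therefore a non-zero constant, which proves the claim about $\mathsf Q_m$.

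Finally, the coproducts of Proposition \ref{bialg} give $\langle\varphi a,hu\rangle=\varphi(h)\langle a,u\rangle$ for $a\in\cB_F$ and $u\in\cB_E$. Hence $R$ is the product of the canonical element for $\U\fk$, which is $\exp(\log g)$, and of $\sum_m\mathsf Q_m$.
\end{proof}

We now turn to the triple $(\g,\fa,\fb_-)$. By \eqref{prim}, $C$ is a right $\cH$-comodule algebra under
$$\varrho(\psi(x))=\psi(x)\ot1+K(x)\ot E(x),\qquad\varrho|_\cK=\Delta.$$
Using Lemma \ref{Cl}, define $\omega:C\to\C[\hbar,t]$ by $\omega(h)=\varepsilon(h)$ and $\omega(\psi_\alpha h)=0$, where $h\in\cK$ and $\psi_\alpha\neq1$ is a reduced monomial. The comodule map $(\omega\ot\id)\varrho:C\to\cH[t]$ sends $\psi_\alpha h$ to $E_\alpha h$ plus terms with fewer letters $E$. So it has an inverse $\gamma$, and $\omega\gamma=\varepsilon$.

\begin{definition}
For $u,u'\in\cH$, set $\cJ(u,u')=\omega\big(\gamma(u)\gamma(u')\big)\big|_{t=-1/\hbar}$. Let $J=(\id\ot\id\ot\cJ)(R_{13}R_{24})$.
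\end{definition}

\begin{theorem}\label{twist}
The series $J$ converges and is a twist for $\widehat{\Uh\g}$. The element $R'=J_{21}^{-1}RJ$ is a universal $R$-matrix for the coproduct $J^{-1}\Delta J$, and $R'=1+\hbar\,\mathsf r'+O(\hbar^2)$.
\end{theorem}

\begin{proof}
Before $t$ is specialized, all the maps involved preserve length. Hence $\cJ$ vanishes on $\cH_m\times\cH_{m'}$ if $m+m'$ is odd, and otherwise takes values in $\hbar^{-(m+m')/2}\C[\hbar]$. By Theorem \ref{double}, the corresponding term of $J$ is divisible by $\hbar^{(m+m')/2}$. This proves convergence.

Since $\gamma$ is a comodule map, after the specialization we have
\begin{equation}\label{cleft}
\gamma(u)\gamma(u')=\sum\cJ(u_{(1)},u'_{(1)})\,\gamma(u_{(2)}u'_{(2)}).
\end{equation}
Computing $\omega(\gamma(u)\gamma(u')\gamma(u''))$ in two ways gives
$$\sum\cJ(u_{(1)},u'_{(1)})\,\cJ(u_{(2)}u'_{(2)},u'')=\sum\cJ(u'_{(1)},u''_{(1)})\,\cJ(u,u'_{(2)}u''_{(2)}).$$
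This is the twist equation $(\Delta\ot\id)(J)J_{12}=(\id\ot\Delta)(J)J_{23}$. We also have $\cJ(1,u)=\cJ(u,1)=\varepsilon(u)$.

By this normalization, only the term $m=m'=1$ contributes to first order. So $J=1+\hbar j+O(\hbar^2)$ with $j\in\eta A\ot_\C\eta A$. View such tensors as bilinear forms on $\xi A$. Since $\gamma(E(x))=\psi(x)$ and
$$\omega\big(\psi(x)\psi(y)+\psi(y)\psi(x)\big)\equiv t\,\delta(x,y)\pmod{t\hbar},$$
the form $j-j_{21}$ takes the value $-\delta(x,y)$ on the pair $e(x),e(y)$. The form $\mathsf r'-\mathsf r$ takes the value $(p(x)-e(x),e(y))=(f(x),e(y))=-\delta(x,y)$ on the same pair. Thus $\mathsf r+j-j_{21}=\mathsf r'$.
\end{proof}

\begin{remark}
Over $\C(\hbar)$, the Hopf superalgebra $\Uh\fa$ is the deformation of $\cH$ by the cocycle $\cJ$. Indeed, for $t=-1/\hbar$, the formula $\psi(x)\mapsto\Psi(x)\ot1+K(x)\ot\psi(x)$ defines a left coaction $\varrho'$ of $\Uh\fa$ on $C$ which commutes with $\varrho$. Set $\iota=(\id\ot\omega)\varrho'\gamma$. It is bijective by Theorem \ref{pbw}, and $\varrho'\gamma=(\iota\ot\gamma)\Delta$. So $\iota$ is an isomorphism of coalgebras, and \eqref{cleft} yields
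$$\sum\iota(u_{(1)})\iota(u'_{(1)})\,\cJ(u_{(2)},u'_{(2)})=\sum\cJ(u_{(1)},u'_{(1)})\,\iota(u_{(2)}u'_{(2)}).$$
\end{remark}

\section{Drinfeld--Kohno theorem and representations}

In this section $\fz=\C1$, so that $\g=H(n+2)$ is simple. We use the following results of \cite{EK,Ge}. Every finite-dimensional Lie bisuperalgebra $\fb$ has a functorial quantization $\mathcal Q(\fb)$. The quantum double of $\mathcal Q(\fb)$ is isomorphic to a twist of Drinfeld's quasitriangular quasi-Hopf superalgebra for the double of $\fb$. The structure maps and this isomorphism are given by universal formulas in the bracket and the cobracket. They are therefore homogeneous for any grading of $\fb$ in which the bracket and $\hbar\partial$ have degree zero. If $\partial=0$, then $\mathcal Q(\fb)=\U\fb[[\hbar]]$.

\begin{theorem}\label{DK}
There is a degree-preserving isomorphism $\widehat\cH\cong\mathcal Q(\fb_+)$. Hence there is a degree-preserving algebra isomorphism $\widehat{\Uh\g}\cong\U\g[[\hbar]]$. It identifies $(\widehat{\Uh\g},R_{21}^{-1})$ with a twist of the Knizhnik--Zamolodchikov quasi-Hopf superalgebra of $(\g,-\Omega)$.
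\end{theorem}

\begin{proof}
By Theorem \ref{double}, it suffices to prove the first assertion. The Hopf superalgebra $\mathcal Q=\mathcal Q(\fb_+)$ is homogeneous for both length and degree, and its component of length zero is $\mathcal Q_0=\U\fk[[\hbar]]$. Let $\pi$ be the projection onto $\mathcal Q_0$, and set
$$W=\{u\in\mathcal Q_1\mid(\id\ot\pi)\Delta u=u\ot1\}.$$
This is the image of the homogeneous projector $u\mapsto\sum u_{(1)}S\pi(u_{(2)})$ on $\mathcal Q_1$. So $W$ has a homogeneous basis lifting a basis of $\xi A$. It is stable under $\operatorname{ad}\fk$, and $u\mapsto\Delta u-u\ot1$ is a coaction of $\mathcal Q_0$ on it.

Since $\deg\hbar<0$, the largest degree in $W$ is $n-1$. The component of that degree is spanned by a single vector $e_0$, which lifts $e(0)=\xi\Theta$. Hence $\fk_{>0}$ kills $e_0$, and so does the perfect Lie algebra $\fk_0=\mathfrak{so}_n$. The $\fk$-module $V$ is induced from the trivial $\fk_{\ge0}$-module $\C E(0)$. We thus obtain a $\fk$-linear map $V\to W$ sending $E(0)$ to $e_0$, and a homomorphism of algebras $\cT\to\mathcal Q$.

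Write the coaction as an element $Z$ of $\mathcal Q_0\widehat\ot\operatorname{End}W$. Then $Z\equiv1$ modulo $\hbar$ and $(\Delta\ot\id)Z=Z_{23}Z_{13}$. As $\mathcal Q_0$ is cocommutative, $Z_{13}$ and $Z_{23}$ commute, so $\log Z$ is primitive in its first factor. Therefore $(\log Z)e_0$ is a sum of terms $\hbar^jb\ot w$, with $j\ge1$, with $b\in\fk$ homogeneous, and with $w$ a basis vector. Each term has degree $n-1$. But $\deg b\le n-2$ and $\deg w\le n-1$, so the only possible term is a multiple of $\hbar\,\Theta\ot e_0$. By Proposition \ref{cobr} the multiple is $1$, and so
$$\Delta e_0=e_0\ot1+e^{\hbar\Theta}\ot e_0.$$
Conjugating by $e^{\ell_x}$ shows that $\cT\to\mathcal Q$ is a Hopf homomorphism.

Suppose that the image of $\rho_E$ is divisible by $\hbar^j$. By \eqref{prim}, the coefficients of $\hbar^{-j}\rho_E$ reduce to primitive elements of $\U\fb_+$. They have length two, so they vanish. By induction on $j$, the image of $\rho_E$ is zero. We get a map $\widehat\cH\to\mathcal Q$ which is the identity modulo $\hbar$, and is therefore an isomorphism.
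\end{proof}

\begin{corollary}
Let $L$ be a finite-dimensional graded $\g$-module. Then $L[\hbar]$ has a natural $\Uh\g$-module structure deforming $L$. For every complex value of $\hbar$, the images of $\Uh\g$ and $\U\g$ in $\operatorname{End}L$ coincide. The elements $R$ and $R'$ act on $L\ot L$ by solutions of the quantum Yang--Baxter equation that are polynomial in $\hbar$.
\end{corollary}

\begin{proof}
By Theorem \ref{DK}, a homogeneous element of $\Uh\g$ acts by a homogeneous element of $\mathcal E[[\hbar]]$, where $\mathcal E$ is the image of $\U\g$. Since $\mathcal E$ is finite-dimensional and $\deg\hbar\neq0$, such an element is a polynomial. The same argument applies to $R$ and $R'$, which have degree zero. The image of $\Uh\g$ is a graded submodule of $\mathcal E[\hbar]$ which surjects onto $\mathcal E$. By the graded Nakayama lemma, it is all of $\mathcal E[\hbar]$.
\end{proof}

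Every finite-dimensional simple $\g$-module is a highest weight module \cite{K}, and so admits a grading. Apply the corollary to such modules and to their direct sums. It shows that, for every value of $\hbar$, they deform to simple and pairwise non-isomorphic modules over $\Uh\g$.

\end{document}
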